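\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\L}{{\mathbb L}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\hC}{{\widehat C}}
\newcommand{\hH}{{\widehat H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
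\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\DC}{\operatorname{DC}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tor}{{\operatorname{tor}}}
\newcommand{\cont}{{\operatorname{cont}}}
\newcommand{\et}{{\text{\rm et}}}

\title[The kernel of the reduction map for Brauer groups]
{On the kernel of the reduction map for Brauer groups of proper schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary:\ 14F22;\ Secondary:\ 14F30, 14B20, 14C22}
\keywords{Brauer group; henselian rings; Witt vector cohomology; Picard number}

\begin{document}

\begin{abstract}
Let $\X$ be any proper scheme over an excellent henselian local ring of
residue characteristic $p>0$, with special fiber $\X_s$. We show that the
kernel of $\Br(\X)\to\Br(\X_s)$ is isomorphic to
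$(\Q/\Z[\frac1p])^s\oplus(\Q/\Z)^t\oplus P$, where $P$ is killed by a power
of $p$, $s+t$ is the rank of the cokernel of $\Pic(\X)\to\Pic(\X_s)$, and
$s>0$ unless $t=0$. Geisser and Morin proved this for regular flat schemes
over the integers of a $p$-adic field. We identify $s$ and $P$ over complete
rings whose residue field has a finite $p$-basis. In the $p$-adic case, where
$P$ is finite, we prove the converse: every such group occurs for a smooth
projective scheme.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth and proper variety over a $p$-adic field which has a
regular proper model $\X$. By work of Colliot-Th\'el\`ene and Saito
\cite{CTS} and of Saito and Sato \cite{SS}, a Brauer class on $X$ is
orthogonal to all zero-cycles exactly when it lies in $\Br(\X)$. Krishna and
Majumder \cite[Thm.\ 1.1]{KrM} obtained the same result over local fields of
characteristic $p$, for projective regular models whose reduced special fiber
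has simple normal crossings. A conjecture of Artin predicts that the Brauer
group of the special fiber $\X_s$ is finite, so one is led to study the group
$$B(\X)=\ker\big(\Br(\X)\to\Br(\X_s)\big).$$

For $\X$ regular, flat and proper over the integers of a $p$-adic field,
Geisser and Morin \cite[Thm.\ 1.1]{GM} showed that
$B(\X)\cong(\Q/\Z[\frac1p])^s\oplus(\Q/\Z)^t\oplus P$, where $P$ is a finite
$p$-group, $s+t$ is given by Picard numbers, and $t>0$ forces $s>0$. Their
proof uses that $\Br(\X)$ has finite $p$-torsion. This fails in equal
characteristic, already for smooth schemes over $\F_q[[T]]$. Over general
complete local rings, Binda and Porta \cite{BP} and Kresch and Mathur
\cite{KM} proved that $\Br(\X)$ injects into the cohomology of the formal
completion, and \cite{KM} relates jumps of the N\'eron-Severi rank to classes
which vanish on all thickenings of $\X_s$. We show that the structure theorem
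needs neither regularity nor flatness, and no condition on the dimension, the
characteristic or the residue field of the base beyond $p>0$:

\begin{theorem}\label{main}
Let $A$ be a henselian local G-ring (for example, a complete noetherian or an
excellent henselian local ring) of residue characteristic $p>0$, and let $\X$
be a proper $A$-scheme. Then $N=\coker(\Pic(\X)\to\Pic(\X_s))$ has finite
rank $r$, and
$$\textstyle B(\X)\cong(\Q/\Z[\frac1p])^s\oplus(\Q/\Z)^t\oplus P,
\qquad s+t=r,$$
for a group $P$ killed by a power of $p$. We have $s>0$ whenever $t>0$.
If the ring $A/pA$ is finite, then $P$ is finite.
\end{theorem}

In the situation of \cite{GM}, the number $r$ is the one used there
\cite[Prop.\ 4.1]{GM}, so their theorem is a special case. In general $P$ can
be infinite, see Example \ref{infinite}. Since divisible subgroups split off,
we obtain the following.

\begin{corollary}
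1) The group $B(\X)$ has finite exponent exactly when $r=0$, and its
$p$-primary part has finite exponent if $r\le1$.

2) If $\Br(\X_s)$ is finite, then $\Br(\X)$ is the direct sum of
$(\Q/\Z[\frac1p])^s\oplus(\Q/\Z)^t$ and a group of finite exponent.
\end{corollary}

If $A$ is complete, the obstruction to lifting line bundles embeds $N$ into a
$\Z_p$-module $H$, the second cohomology of $1+\m\O$ on the formal completion
of $\X$. The submodule $\Z_pN$ generated by $N$ determines all terms of the
theorem.

\begin{theorem}\label{formula}
Assume that $A$ is complete and that its residue field $k$ satisfies
$[k:k^p]<\infty$. Then $B(\X)\cong(H/N)_\tor$, and
$$s=\rk_{\Z_p}\Z_pN,\qquad P\cong(H/\Z_pN)_\tor.$$
\end{theorem}

The formula for $s$ extends \cite[Thm.\ 6.2]{GM}. Under the hypotheses of
Theorem \ref{main} alone we only prove the inequality
$s\ge\rk_{\Z_p}\Z_pN$. Our last result says that nothing can be added to the
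theorem of Geisser and Morin, even in the case of good reduction.

\begin{theorem}\label{converse}
Let $s,t\ge0$ be integers with $s>0$ if $t>0$, and let $P$ be a finite
abelian $p$-group. Then there are a finite field $k$ of characteristic $p$
and a smooth projective $W(k)$-scheme $\X$ with geometrically connected
fibers such that
$B(\X)\cong(\Q/\Z[\frac1p])^s\oplus(\Q/\Z)^t\oplus P$.
\end{theorem}

The main step is Theorem \ref{bounded}, which bounds the torsion in the
cohomology of $1+\m\O$ in every degree. The logarithm reduces this to
characteristic $p$. There we follow Artin and Mazur \cite{AM} in viewing Witt
vector cohomology as a group of curves. Their functors need not be
representable in our setting, so we work with \v Cech cochains. We put Serre's
Bockstein operations \cite{Se} into a normal form at the generic point of the
base, with control of the denominators, and then show by successive
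approximation that all sufficiently small classes are sums of values of
finitely many curves. For related results on lifting line bundles in smooth
families in characteristic $p$, proved with crystalline cohomology, see
de Jong \cite{dJA} and Morrow \cite{Mo}.

\subsection*{Notation:}
Unless stated otherwise, $(A,\m)$ is a noetherian local ring with residue
field $k$ of characteristic $p>0$, and $\X$ is a proper $A$-scheme. We put
$\X_R=\X\otimes_AR$ for an $A$-algebra $R$, $\X_n=\X_{A/\m^n}$ and
$\X_s=\X_1$. For any scheme $Y$, $\Br(Y)$ is the torsion subgroup of
$H^2_\et(Y,\G_m)$. An abelian group $G$ is called \emph{bounded} if it is
killed by a power of $p$, and $G\{l\}$ is its $l$-primary torsion subgroup.

\section{Completions}
In this section $A$ is complete. Fix a finite affine open cover of $\X$, and
let $C$ be the ordered \v Cech complex of $\O_\X$. Each $C^i$ is an
$A$-algebra of finite type, and the differential $d$ is an alternating sum of
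algebra homomorphisms. Thus every functor from $A$-algebras to abelian groups
turns $C$ into a complex. Let $\hC$ be the $\m$-adic completion of $C$. For
an ideal $J$ of $A$, the theorem on formal functions identifies $H^i(J\hC)$
with the finitely generated $A$-module $H^i(\X,J\O_\X)$. For $J\subseteq\m$
we define
$$\hH^i(\X,J)=H^i(1+J\hC),\qquad \hH^i(\X)=\hH^i(\X,\m).$$
We write the cochains multiplicatively and their classes additively. These
groups are functorial for local homomorphisms of complete noetherian local
rings, and there is an exact sequence
\begin{equation}\label{devissage}
\hH^i(\X,J)\to\hH^i(\X)\to\hH^i(\X_{A/J}).
\end{equation}

The sheaf $\K_n=\ker(\G_{m,\X_n}\to\G_{m,\X_s})$ has a finite filtration with
coherent quotients, so $1+\m C/\m^nC$ calculates its \'etale cohomology. The
transition maps between these complexes are surjective. Hence
$\hH^i(\X)=H^i_\cont(\X_s,\K_\bullet)$, where continuous cohomology means the
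cohomology of $R\lim_nR\Gamma_\et$. By Grothendieck's existence theorem we
have $H^1_\cont(\X_s,\G_{m,\bullet})=\Pic(\X)$, see \cite[Prop.\ 5.3]{KM}.
This gives an exact sequence
\begin{multline}\label{sequence}
\Pic(\X)\to\Pic(\X_s)\stackrel{\beta}{\to}\hH^2(\X)\\
\to H^2_\cont(\X_s,\G_{m,\bullet})\to H^2_\et(\X_s,\G_m).
\end{multline}

\begin{lemma}\label{basic}
1) The group $\hH^i(\X,J)$ is a $\Z_p$-module without non-zero $p$-divisible
subgroups.

2) If $J'\subseteq J$ contains a power of $J$ and a power of $p$, then
$\hH^i(\X,J')\to\hH^i(\X,J)$ has bounded kernel and cokernel.

3) There is a functorial isomorphism $\hH^i(\X,p^2A)\cong H^i(\X,p^2\O_\X)$.
\end{lemma}

\begin{proof}
1) The terms of $1+J\hC$ are inverse limits of bounded groups, hence derived
$p$-complete $\Z_p$-modules. This property passes to kernels and cokernels
\cite[Tag 091U]{St}, and it implies $\Hom(\Z[\frac1p],-)=0$.

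2) The quotient of the two complexes is $1+J\hC/J'\hC$. Filtering by powers
of $J$ shows that it is bounded.

3) The logarithm and the exponential series define inverse isomorphisms
between $1+p^2\hC$ and $p^2\hC$. They are well defined in the presence of
$p$-torsion, because $p^{2n}/n!\in p^2\Z_p$ for $n\ge1$.
\end{proof}

We call a class in $\hH^i(\X,J)$ \emph{geometrically torsion} if its image in
$\hH^i(\X_R)$ is torsion for every local homomorphism from $A$ to a complete
noetherian local ring $R$ with algebraically closed residue field. The next
two sections are devoted to the following result.

\begin{theorem}\label{bounded}
For every $i$, the geometrically torsion classes form a bounded subgroup of
$\hH^i(\X)$. In particular, this subgroup equals $\hH^i(\X)_\tor$.
\end{theorem}

\section{Witt vector cohomology}\label{witt}
In this section $A$ is a noetherian domain of characteristic $p$ with
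fraction field $L$, and $\Lambda$ is the perfect closure of $L$. The rings
$A_m=A^{1/p^m}\subseteq\Lambda$ are isomorphic to $A$, hence noetherian. Put
$C_m=C\otimes_AA_m$. We apply the functor $W$ of $p$-typical Witt vectors and
invert the Teichm\"uller representatives of non-zero scalars:
$$\bW=\colim_m\,W(C_m)\big[\,[a]^{-1}:0\ne a\in A_m\big].$$
It is essential that we do not pass to the $V$-adic completion
$W(C\otimes_A\Lambda)$: each element of $\bW$ has a single denominator.

The operators $F$, $V$ and $[a]$ for $a\in\Lambda$ act on the complex $\bW$,
where $V([a^p]^{-1}w)=[a]^{-1}Vw$. They satisfy
$$[a]V=V[a^p],\qquad FV=VF=p.$$
Taking the zeroth component $w\mapsto w^0$ gives an exact sequence
$$0\to\bW\stackrel{V}{\to}\bW\to C\otimes_A\Lambda\to0.$$
Let $M^i=H^i(\bW)$, and let $\cH^i=H^i(\X_L,\O)\otimes_L\Lambda$, a vector
space of finite dimension. If $w\in\bW^i$ and $dw\in V\bW^{i+1}$, then $w^0$
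is a cocycle, and we call its class $\bar w\in\cH^i$ the \emph{leading term}
of $w$. Every element of $\cH^i$ is a leading term, and leading terms embed
$M^i/VM^i$ into $\cH^i$. If a subgroup $S\subseteq M^i$ is stable under all
$[a]$, then its image $\overline S\subseteq\cH^i$ is a subspace.

We will \emph{clear denominators} in the following way. Multiplying a
relation such as $dg=V^nh$ by $[a]$ gives the same relation for $[a]g$ and
$[a^{p^n}]h$. For suitable $a\ne0$ and large $m$, these elements come from
$W(C_m)$ and the relation holds there. The leading terms only change by
non-zero scalars.

\begin{lemma}\label{division}
For every $i$ and every integer $q\ge0$ there is an $e\ge1$ with the
following property. If $w\in M^i$ and $V^nw\in qM^i$ for some $n$, then
$V^ew\in qM^i$.
\end{lemma}

\begin{proof}
The classes $w$ in question form a subgroup $S$ which is stable under all
$[a]$, and $Vw\in S$ implies $w\in S$. Choose finitely many cocycles
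$\sigma_j$ with classes in $S$ whose leading terms span $\overline S$. Choose
$e\ge 1$ such that
$$V^e\sigma_j=q\sigma_j'+d\rho_j$$
for cocycles $\sigma_j'$ and cochains $\rho_j$. Let $w$ be a cocycle with
class in $S$. After clearing denominators, all these elements and relations
are defined in $W(C_m)$.

Let $0\ne g\in A_m$ kill the torsion submodule of the finitely generated
$A_m$-module $H^i(C_m)/\sum_jA_m\sigma_j^0$. If $v\in W(C^i_m)$ is a cocycle
with class in $S$, then $v^0$ is torsion in this module, so
$gv^0=\sum_ja_j\sigma_j^0+db$ with $a_j\in A_m$ and $b\in C_m^{i-1}$. Thus
$$[g]v=\sum_j[a_j]\sigma_j+d[b]+Vv',$$
and $v'\in W(C_m^i)$ is again a cocycle with class in $S$. Multiplying by
$[g]$ we get
$$[g^2]v=\sum_j[ga_j]\sigma_j+d[gb]+V[g^2]v'',\qquad v''=[g^{p-2}]v'.$$
Since the factor $[g^2]$ reappears in the remainder, this step can be
iterated without new denominators. We obtain a $V$-adically convergent
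expansion in $W(C_m^i)$,
$$[g^2]w=\sum_{n\ge0}V^n\Big(\sum_j[a_{nj}]\sigma_j+d[b_n]\Big).$$
With $a_{nj}'=a_{nj}^{1/p^e}\in A_{m+e}$, it follows that in $W(C^i_{m+e})$
$$V^e[g^2]w=q\sum_{n,j}V^n[a_{nj}']\sigma_j'
+d\Big(\sum_{n,j}V^n[a_{nj}']\rho_j+\sum_nV^{n+e}[b_n]\Big).$$
Finally, $V^e[g^2]w=[g^{2/p^e}]V^ew$, and $[g^{2/p^e}]$ is invertible on
$M^i$.
\end{proof}

Let $M^i_V$ and $M^i_p$ be the subgroups of elements of $M^i$ killed by a
power of $V$ and of $p$, respectively.

\begin{proposition}\label{normal}
1) There are cochains $g_j\in\bW^i$, cocycles $h_j\in\bW^{i+1}$ and integers
$n_j\ge1$ with $dg_j=V^{n_j}h_j$, such that the $\bar g_j$ form a basis of
$\cH^i/\overline{M^i}$ and the $\bar h_j$ are linearly independent elements
of $\overline{M^{i+1}_V}$.

2) There are finitely many classes $\tau_l,w_j,u_j\in M^i$ and integers
$\nu,m_j\ge1$ with
$$p^\nu\tau_l=0,\qquad p^{\nu+1}w_j=V^{m_j}u_j,$$
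such that the $\bar\tau_l$ and $\bar w_j$ together span $\overline{M^i}$, and
the $\bar u_j$ are linearly independent modulo $\overline{M^i_V}$.
\end{proposition}

\begin{proof}
1) Consider all systems $(g_j,h_j,n_j)$ with the required properties, except
possibly the independence of the $\bar h_j$. They exist, with $n_j=1$. Let
$e$ be given by Lemma \ref{division} for $i+1$ and $q=0$, so that
$V^eh_j=dg_j'$ for some $g_j'$. If $n_j>e$, then $g_j-V^{n_j-e}g_j'$ is a
cocycle with leading term $\bar g_j$, which is impossible. Hence we can
choose a system for which $\sum n_j$ is maximal.

Suppose that there is a non-trivial relation $\sum a_j\bar h_j=0$. Then
$\sum[a_j]h_j=db+Vh$ for a cochain $b$ and a cocycle $h$. Let $n$ be the
largest $n_j$ with $a_j\ne0$, and put
$$g=\sum_{a_j\ne0}V^{n-n_j}[a_j^{1/p^{n_j}}]g_j-V^nb.$$
Then $dg=V^{n+1}h$ and $\bar g=\sum_{n_j=n}a_j^{1/p^n}\bar g_j$. Replacing
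one $g_j$ with $n_j=n$ and $a_j\ne0$ by $g$ contradicts maximality.

2) Choose $\tau_l\in M^i_p$ whose leading terms span $\overline{M^i_p}$. By
Lemma \ref{division} there is a $\nu$ with $V^\nu M^i_V=0$ and
$p^\nu\tau_l=0$ for all $l$. Put $q=p^{\nu+1}$. Consider all systems
$(w_j,u_j,m_j)$ with $qw_j=V^{m_j}u_j$ and $m_j>\nu$, such that the
$\bar w_j$ form a basis of $\overline{M^i}/\overline{M^i_p}$. They exist
because $q=V^{\nu+1}F^{\nu+1}$. Let $e$ be given by Lemma \ref{division} for
$i$ and $q$, so that $V^eu_j=qw_j'$ for some $w_j'$. If $m_j>e$, then
$w_j-V^{m_j-e}w_j'$ is killed by $q$ and has leading term $\bar w_j$, which
is impossible. Hence we can choose $\sum m_j$ maximal.

A non-trivial relation $\sum a_j\bar u_j\in\overline{M^i_V}$ gives
$\sum[a_j]u_j=\sigma+Vu$ with $\sigma\in M^i_V$ and $u\in M^i$. Let $n$ be
the largest $m_j$ with $a_j\ne0$, and put
$w=\sum_{a_j\ne0}V^{n-m_j}[a_j^{1/p^{m_j}}]w_j$. Then
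$qw=V^n\sigma+V^{n+1}u=V^{n+1}u$, and we get a contradiction as in 1).
\end{proof}

\section{The Artin-Hasse exponential}
Let $\operatorname{AH}(T)=\exp(\sum_{n\ge0}T^{p^n}/p^n)\in\Z_{(p)}[[T]]$. For
a Witt vector $w=(w^0,w^1,\dots)$ put
$E(w,T)=\prod_{n\ge0}\operatorname{AH}(w^nT^{p^n})$, where $w^n$ denotes the
$n$th component. This is a functorial homomorphism in $w$, and
$E(w,T)\equiv1+w^0T$ modulo $T^2$. If $A$ is complete, $w\in W(C^i)$ and
$x\in\m$, we obtain an element $E(w,x)\in1+x\hC^i$, and
\begin{gather}
dE(w,x)=E(dw,x),\qquad E(Vw,x)=E(w,x^p),\label{E1}\\
E(w,x+y)\equiv E(w,x)(1+w^0y)\mod(xy,y^2).\label{E2}
\end{gather}

\begin{lemma}\label{approx}
Let $A$ be a complete local domain of characteristic $p$ which is not a
field, with fraction field $L$. Let $g_j\in W(C^i)$, $j\in I\sqcup I'$, be
finitely many cochains, with $dg_j=V^{n_j}h_j$ and $n_j\ge1$ for $j\in I$,
and $dg_j=0$ for $j\in I'$. Let $u_l\in W(C^{i+1})$ be finitely many
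cocycles. Assume that the $\bar g_j$ span $H^i(\X_L,\O)$, and that the
$\bar h_j$ and $\bar u_l$ together are linearly independent in
$H^{i+1}(\X_L,\O)$.

Then there is an element $0\ne f_0\in\m$ such that the following holds for
every non-zero multiple $f$ of $f_0$ and every $c\ge3$. If
$$dv=\prod_lE(u_l,x_l),\qquad v\in1+f^c\hC^i,\quad x_l\in f^2A,$$
then all $x_l$ vanish, and
$$v=dv'\cdot\prod_{j\in I'}E(g_j,y_j)
\qquad\text{with }v'\in1+f^{c-1}\hC^{i-1},\ y_j\in f^{c-1}A.$$
\end{lemma}

\begin{proof}
If $f$ kills the $A$-torsion ideal of $\O_\X$, then $f\hC$ does not change
when we divide by this ideal. So we can assume that $C$, and hence $\hC$, is
torsion free over $A$. Let $(\epsilon_\alpha)$ be the family consisting of
the $h_j^0$ and the $u_l^0$. Choose $f_0$ such that it kills the torsion of
$H^{i+1}(\hC)$ and the module $H^i(\hC)/\sum_jAg_j^0$, and such that there
are linear forms $\lambda_\alpha:H^{i+1}(\hC)\to A$ with
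$\lambda_\alpha(\epsilon_{\alpha'})=f_0\delta_{\alpha\alpha'}$. Every
non-zero multiple $f$ of $f_0$ has the same properties, and for all $n\ge0$
we get:
\begin{itemize}
\item[(a)] If $y\in\hC^i$ and $dy\in f^{n+1}\hC$, then $y$ is congruent to a
cocycle modulo $f^n\hC$.
\item[(b)] Every cocycle in $f^{n+1}\hC^i$ has the form $\sum a_jg_j^0+db$
with $a_j\in f^nA$ and $b\in f^n\hC^{i-1}$.
\item[(c)] If $a_\alpha\in A$ and
$\sum a_\alpha\epsilon_\alpha\in d\hC^i+f^{n+1}\hC^{i+1}$, then all
$a_\alpha$ lie in $f^nA$.
\end{itemize}
Indeed, in (a) write $dy=f^{n+1}z$. Then $z$ is a cocycle with torsion class,
so $fz=dy'$, and $y-f^ny'$ is a cocycle. For (b), divide the cocycle by
$f^{n+1}$. In (c) write $\sum a_\alpha\epsilon_\alpha=dy+f^{n+1}z$, note that
$z$ is a cocycle, and apply the linear forms. We will also use that the
multiplicative and additive differentials are related by
$d(1+y)\equiv1+dy$ modulo $f^{2n}$ for $y\in f^n\hC$.

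We construct, for every $n\ge c$, a decomposition
\begin{equation}\label{decomp}
v=dv'\cdot\prod_{j\in I\sqcup I'}E(g_j,y_j)\cdot(1+z)
\end{equation}
with $v'\in1+f^{c-1}\hC^{i-1}$, $y_j\in f^{c-1}A$ and $z\in f^n\hC^i$. For
$n=c$ we take $1+z=v$. Given \eqref{decomp}, formula \eqref{E1} shows that
\begin{equation}\label{dz}
d(1+z)=\prod_lE(u_l,x_l)\cdot\prod_{j\in I}E(h_j,y_j^{p^{n_j}})^{-1}.
\end{equation}
Let $\mathfrak a\subseteq f^2A$ be the ideal generated by the $x_l$ and by
the $y_j^{p^{n_j}}$ for $j\in I$. Suppose that
$\mathfrak a\subseteq f^\mu A$ with $2\le\mu\le n+1$. Since $2\mu\ge\mu+2$
and $2n\ge\mu+2$, equation \eqref{dz} gives
$$dz\equiv\sum_lx_lu_l^0-\sum_{j\in I}y_j^{p^{n_j}}h_j^0\mod f^{\mu+2},$$
so that $\mathfrak a\subseteq f^{\mu+1}A$ by (c). By induction on $\mu$ we
conclude that
\begin{equation}\label{small}
\mathfrak a\subseteq f^{n+2}A.
\end{equation}
Using \eqref{dz} again we find $dz\in f^{n+2}\hC$. By (a), $z$ is congruent
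modulo $f^{n+1}$ to a cocycle. This cocycle lies in $f^n\hC^i$, so (b) gives
$$z\equiv\sum_ja_jg_j^0+db\mod f^{n+1},\qquad
a_j\in f^{n-1}A,\quad b\in f^{n-1}\hC^{i-1}.$$
Now replace $y_j$ by $y_j+a_j$ and $v'$ by $v'(1+b)$. As $n\ge c\ge3$, both
$a_jy_j$ and $f^{2n-2}$ are divisible by $f^{n+1}$. Hence \eqref{E2} shows
that the new remainder $z$ lies in $f^{n+1}\hC^i$.

The elements $v'$ and $y_j$ converge as $n$ grows, and in the limit we get
\eqref{decomp} with $z=0$. By \eqref{small}, all $x_l$ vanish, and so do the
limits of the $y_j$ for $j\in I$.
\end{proof}

\begin{proposition}\label{generic}
Let $A$ be a complete local domain of characteristic $p$ which is not a
field. There is an element $0\ne f_0\in\m$ such that, for every non-zero
multiple $f$ of $f_0$, the geometrically torsion classes in $\hH^i(\X,f^3A)$
form a bounded group.
\end{proposition}

\begin{proof}
Represent the classes $\tau_l,w_j,u_j$ of Proposition \ref{normal}(2) by
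cocycles. We use two sets of data for Lemma \ref{approx}:
\begin{itemize}
\item[(i)] In degree $i$, the cochains of Proposition \ref{normal}(1)
together with the cocycles $\tau_l$ and $w_j$, and the empty family of
cocycles $u$.
\item[(ii)] In degree $i-1$, the cochains of Proposition \ref{normal}(1)
together with cocycles whose leading terms span $\overline{M^{i-1}}$, and the
family $(u_j)$.
\end{itemize}
After clearing denominators, these data are defined over $A'=A^{1/p^m}$ for
some $m$, and $p^\nu\tau_l$ and $p^{\nu+1}w_j-V^{m_j}u_j$ are coboundaries in
$W(C_m)$. The ring $A'$ is dominated by a discrete valuation ring, so there
is an injective local homomorphism $A'\to R=\kappa[[T]]$ with $\kappa$
algebraically closed. The conditions on leading terms are invariant under
field extensions. Thus both sets of data satisfy the hypotheses of Lemma
\ref{approx} over $A'$ and over $R$. Every non-zero element of $A'$ or of $R$
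divides a non-zero element of $\m$, so one element $f_0\in\m$ works in all
cases. Let $f$ be a non-zero multiple of it.

Let $S$ be $A'$ or $R$, and let $\eta\in\hH^i(\X_S,f^3S)$. The class $p\eta$
is represented by a cocycle congruent to $1$ modulo $f^{3p}$. Lemma
\ref{approx} for (i), with $c=4$, gives
$$p\eta=\sum_lE(\tau_l,y_l)+\sum_jE(w_j,x_j),\qquad x_j,y_l\in f^3S.$$
Consequently we have in $\hH^i(\X_S,f^3S)$
\begin{equation}\label{multiples}
p^{\nu+1}\eta=p^\nu\sum_jE(w_j,x_j),\qquad
p^{\nu+2}\eta=\sum_jE(u_j,x_j^{p^{m_j}}).
\end{equation}
Suppose that $p^{\nu+2}\eta$ maps to zero in $\hH^i(\X_R,f^3R)$. Lemma
\ref{approx} for (ii) over $R$, with $c=3$, shows that all $x_j$ vanish in
$R$, hence in $S$. By \eqref{multiples} we get $p^{\nu+1}\eta=0$.

For $S=R$ this implies that the torsion subgroup of $\hH^i(\X_R,f^3R)$ is
killed by $p^{\nu+1}$. Now let $\xi\in\hH^i(\X,f^3A)$ be geometrically
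torsion. By Lemma \ref{basic}(2) its image in $\hH^i(\X_R,f^3R)$ is torsion,
hence killed by $p^{\nu+1}$. The case $S=A'$ then shows that $p^{\nu+1}\xi$
vanishes in $\hH^i(\X_{A'},f^3A')$. Finally, the $p^m$th power map of $C$
factors through the ring homomorphisms $C\otimes_AA'\to C$,
$b\otimes a\mapsto b^{p^m}a^{p^m}$, and these extend to the completions.
Hence $p^{m+\nu+1}\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
There is nothing to prove if $A$ is a field. By noetherian induction we can
assume the theorem for $\X_{A/J}$, for all ideals $0\ne J\subseteq\m$. By
\eqref{devissage} it suffices to find one such $J$ for which the
geometrically torsion classes in $\hH^i(\X,J)$ form a bounded group. Indeed,
a fixed multiple of any geometrically torsion class in $\hH^i(\X)$ comes from
$\hH^i(\X,J)$, and every preimage is geometrically torsion by definition.

\emph{Case 1: $A$ is reduced of characteristic $p$.} Let $\mathfrak p$ be a
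minimal prime. Choose $f\in\m$ with $f\mathfrak p=0$ whose image in
$A/\mathfrak p$ is a non-zero multiple of the element $f_0$ of Proposition
\ref{generic}, and put $J=f^3A$. Reduction modulo $\mathfrak p$ maps
$1+J\hC$ onto the corresponding complex for $\X_{A/\mathfrak p}$. The kernel
is killed by $p$, because $J\hC\cap\mathfrak p\hC$ has square zero. So
Proposition \ref{generic} gives the claim.

\emph{Case 2: $p^2A=0$ and $A$ is not reduced.} If $J$ is the nilradical,
then all of $\hH^i(\X,J)$ is bounded by Lemma \ref{basic}(2).

\emph{Case 3: $p^2A\ne0$.} We take $J=p^2A$ and use Lemma \ref{basic}(3). The
$p$-power torsion of the finitely generated $A$-module $H^i(\X,p^2\O_\X)$ is
bounded. So it suffices to show that the image $\xi'$ of a geometrically
torsion class $\xi$ in $H^i(\X,\O_\X)[\frac1p]$ is zero.

Let $\mathfrak q$ be a maximal ideal of $A[\frac1p]$, and let $A'$ be the
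image of $A$ in $A[\frac1p]/\mathfrak q^n$. Then $p$ is a non-zero-divisor in
the local ring $A'$ and $A'[\frac1p]$ is artinian, so $A'/pA'$ is artinian.
Choose a flat local homomorphism from $A'$ to a complete noetherian local
ring $R$ with maximal ideal $\m R$ and algebraically closed residue field
\cite[$0_{\rm III}$, 10.3.1]{EGA}. By Lemma \ref{basic}(2), $\xi$ becomes
torsion in $\hH^i(\X_R,p^2R)$. Thus $\xi'$ vanishes in
$H^i(\X_R,\O)[\frac1p]$ and, by faithful flatness, in
$H^i(\X_{A[1/p]/\mathfrak q^n},\O)$. As $n$ is arbitrary, the theorem on
formal functions shows that $\xi'$ vanishes in the $\mathfrak q$-adic
completion of $H^i(\X,\O_\X)[\frac1p]$. This holds for all $\mathfrak q$,
hence $\xi'=0$.
\end{proof}

\section{The Brauer group}
Let $A$ be a henselian local G-ring with completion $\widehat A$, and put
$H=\hH^2(\X_{\widehat A})$.

\begin{proposition}\label{embed}
1) The map $\beta$ embeds $N$ into $H$, and $B(\X)$ embeds into $(H/N)_\tor$.

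2) The group $N$ is the direct sum of a bounded group and a free abelian
group of finite rank $r$.

3) For $l\ne p$, both $B(\X)\{l\}$ and $(H/N)\{l\}$ are isomorphic to
$(\Q_l/\Z_l)^r$. In particular, they are equal.
\end{proposition}

\begin{proof}
1) By Artin approximation for henselian G-rings \cite[Tag 07QY]{St}, the
groups $\Pic(\X)$ and $\Pic(\X_{\widehat A})$ have the same image in
$\Pic(\X_s)$. Hence \eqref{sequence} shows that $N\subseteq H$, and that
$H/N$ is the kernel of
$H^2_\cont(\X_s,\G_{m,\bullet})\to H^2_\et(\X_s,\G_m)$. On the other hand,
for every proper scheme over a henselian local G-ring the map
\begin{equation}\label{inj}
H^2_\et(\X,\G_m)\to H^2_\cont(\X_s,\G_{m,\bullet})
\end{equation}
is injective, by \cite{BP} and \cite[Prop.\ 3.2, Rem.\ 3.4]{KM}.

2) Let $\Pic^\tau(\X_s)$ be the group of line bundles which have a positive
power that is algebraically equivalent to zero over $\bar k$. The quotient
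$\Pic(\X_s)/\Pic^\tau(\X_s)$ is finitely generated
\cite[XIII, Thm.\ 5.1]{SGA6}. By Theorem \ref{bounded} it therefore suffices
to show that $\beta(\mathcal L)$ is geometrically torsion for
$\mathcal L\in\Pic^\tau(\X_s)$.

Let $\widehat A\to R$ be as in the definition, with algebraically closed
residue field $\kappa$. Let $G$ be the reduced identity component of the
Picard scheme of $\X_\kappa$. The descending chain of closed subgroups $p^nG$
stabilizes, so a non-zero multiple of $\mathcal L_\kappa$ lies in a
$p$-divisible subgroup of $\Pic(\X_\kappa)$. This subgroup maps to zero in
$\hH^2(\X_R)$ by Lemma \ref{basic}(1), and $\beta$ commutes with base change.

3) Consider the Kummer sequences
$$0\to\Pic(Y)\otimes\Q_l/\Z_l\to H^2_\et(Y,\Q_l/\Z_l(1))\to\Br(Y)\{l\}\to0$$
for $Y=\X$ and $Y=\X_s$. The middle terms agree by proper base change, so the
snake lemma gives $B(\X)\{l\}\cong N\otimes\Q_l/\Z_l\cong(\Q_l/\Z_l)^r$.
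Since $H$ is uniquely $l$-divisible, we also have
$(H/N)\{l\}\cong N\otimes\Q_l/\Z_l$.
\end{proof}

\begin{lemma}\label{group}
Let $s'=\rk_{\Z_p}\Z_pN$. The group $(H/\Z_pN)_\tor$ is bounded, and
$$(H/N)\{p\}\cong(\Q_p/\Z_p)^{r-s'}\oplus(H/\Z_pN)_\tor.$$
If $r>0$, then $s'>0$.
\end{lemma}

\begin{proof}
By Theorem \ref{bounded} there is an $a$ such that $p^aH$ is torsion free.
Let $S\subseteq H$ be the preimage of $(H/\Z_pN)_\tor$. Then $p^aS$ is a
$\Z_p$-submodule of $\Q_p^{s'}$, and it contains no line by Lemma
\ref{basic}(1). Hence it is finitely generated, and $S/\Z_pN$ is bounded.

By Proposition \ref{embed}(2) we have
$N\otimes\Z_p\cong N_\tor\oplus\Z_p^r$. The kernel $T$ of
$N\otimes\Z_p\to H$ meets $N$ trivially. So it is a free $\Z_p$-module of
rank $r-s'$, and there is an exact sequence
$$0\to T\to(\Z_p/\Z)^r\to\Z_pN/N\to0.$$
The middle group is divisible and has no $p$-torsion. Thus $\Z_pN/N$ is
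divisible, with $p$-primary torsion $T\otimes\Q_p/\Z_p$, and
$H/N\cong\Z_pN/N\oplus H/\Z_pN$. Finally, if $r>0$, then $N\subseteq\Z_pN$
contains an element of infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{embed}(1) and Lemma \ref{group}, the group
$p^nB(\X)\{p\}$ embeds into $(\Q_p/\Z_p)^{r-s'}$ for large $n$. These groups
therefore stabilize at a divisible group $(\Q_p/\Z_p)^t$ with $t\le r-s'$.
It has a complement $P$ in $B(\X)\{p\}$, and $P$ is bounded. Together with
Proposition \ref{embed}(3) this gives the decomposition, with $s=r-t\ge s'$.
If $t>0$, then $r>0$, and hence $s\ge s'>0$.

If $A/pA$ is finite, then $\widehat A$ is finite over $\Z_p$ and
$\hH^2(\X_{A/p^2})$ is finite. By \eqref{devissage} and Lemma \ref{basic}(3),
$H$ is a finitely generated $\Z_p$-module. Thus $H/N$ has finite
$p^n$-torsion for all $n$ by Lemma \ref{group}, and $P$ is finite.
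\end{proof}

\section{Comparison with the formal completion}
To show that the embedding of Proposition \ref{embed}(1) is surjective, we
have to algebraize formal classes of $p$-power order. The first step of the
proof below adapts a lemma of Flach and Siebel \cite{FS} which is used in
\cite[\S4]{GM}.

\begin{proposition}\label{gaga}
Let $A$ be complete with $[k:k^p]<\infty$, and let $Q(\X)$ be the cone of
$R\Gamma_\et(\X,\G_m)\to R\lim_nR\Gamma_\et(\X_n,\G_m)$. Then
$Q(\X)\otimes^\L\Z/p=0$.
\end{proposition}

\begin{proof}
For $J\subseteq\m$ let $\K_J=\ker(\G_{m,\X}\to\G_{m,\X_{A/J}})$. The fiber of
$Q(\X)\to Q(\X_{A/J})$ is the cone $Q_J$ of
$R\Gamma_\et(\X,\K_J)\to1+J\hC$. If $J^2=0$, then $Q_J=0$ by the theorem on
formal functions.

Next let $J=p^jA$, where $j\ge2$ is so large that $p^j\O_\X$ has no
$p$-torsion. We have $(1+p^jy)^p=1+p^{j+1}(y+p\,g(y))$ for a polynomial
$g\in\Z[y]$. By Hensel's lemma, the $p$th power map is a bijection
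$1+p^jR\to1+p^{j+1}R$ if $R=\hC^i$, or if $R$ is a strict henselization of
$\X$ at a point of $\X_s$. Hence $1+x\mapsto x$ induces quasi-isomorphisms
\begin{align*}
(1+J\hC)\otimes^\L\Z/p&\cong p^j\hC/p^{j+1}\hC,\\
R\Gamma_\et(\X,\K_J)\otimes^\L\Z/p&\cong R\Gamma(\X,p^j\O_\X/p^{j+1}\O_\X),
\end{align*}
the second one by proper base change. The right hand sides agree by formal
functions, so $Q_J\otimes^\L\Z/p=0$. Combining the two cases, we can assume
that $pA=0$.

Call a functor $\Phi$ from $\F_p$-algebras to complexes \emph{good} if the
total complex of $\Phi(C)$ is the derived limit of the total complexes of
$\Phi(C/\m^nC)$. We have to show that
$$R\mapsto R\Gamma_\et(R,\G_m)\otimes^\L\Z/p
=R\Gamma_{\rm fppf}(R,\mu_p)[1]$$
is good. By the derived Hoobler sequence \cite[\S1]{BO}, which for $\mu_p$
rests on a result of Bhatt-Lurie and Scholze, this functor is the fiber of a
natural map $LZ\Omega^1_R\to L_{R/\F_p}$. Here $L_{R/\F_p}$ is the cotangent
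complex, and $LZ\Omega^1$ is the left derived functor of closed $1$-forms.
For polynomial rings, the Cartier isomorphism gives an exact sequence
$0\to R\to R\to Z\Omega^1_R\to\Omega^1_R\to0$, whose first map is the
Frobenius. Good functors are stable under cones and shifts, and $R\mapsto R$
is good. It remains to treat $R\mapsto L_{R/\F_p}$.

The ring $A$ is a quotient of a power series ring over $k$, whose cotangent
complex over $\F_p$ is a finite free module because $[k:k^p]<\infty$. Hence
$L_{\X/\F_p}$ has coherent cohomology sheaves. For $R=C^i$, the cohomology
groups of $L_{(R/\m^nR)/R}$ are pro-zero in $n$, as for any ideal in a
noetherian ring (a theorem of Andr\'e and Quillen, see \cite[\S4]{Mo2}). So
$R\lim_nL_{(R/\m^nR)/\F_p}\cong L_{R/\F_p}\otimes_R\widehat R$. We conclude
by applying the theorem on formal functions to the cohomology sheaves of
$L_{\X/\F_p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
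The cokernel of the injection \eqref{inj} is a subgroup of $H^2(Q(\X))$,
which has no $p$-torsion by Proposition \ref{gaga}. Hence
$B(\X)\{p\}=(H/N)\{p\}$. The theorem now follows from Proposition
\ref{embed}(3) and Lemma \ref{group}.
\end{proof}

\begin{corollary}\label{limit}
Let $A$ be complete with finite residue field, and put
$N_n=\coker(\Pic(\X_n)\to\Pic(\X_s))$. Then $s=\rk_{\Z_p}\lim_nN_n$.
\end{corollary}

\begin{proof}
The groups $H^i_\et(\X_s,\K_n)$ are finite, so
$H=\lim_nH^2_\et(\X_s,\K_n)$, and $N_n$ is the image of $N$ in the $n$th
term. Thus $\lim_nN_n$ is the closure of $N$ in $H$. As $\Pic(\X_s)$ is
finitely generated, this closure is $\Z_pN$.
\end{proof}

\begin{example}
Let $p$ be odd, and let $\X$ be a family of abelian or K3 surfaces over
$\Z_p$, as in \cite[Thm.\ 1.3]{GM}. The logarithm identifies $H$ with
$H^2(\X,p\O_\X)\cong p\Z_p$, and $H^2_\et(\X_s,\K_n)$ with $p\Z_p/p^n\Z_p$.
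If $r=0$, then $B(\X)=0$. If $r>0$, then $\Z_pN=p^n\Z_p$, where $n$ is the
largest integer such that all line bundles on $\X_s$ lift to $\X_n$. Hence
$$\textstyle B(\X)\cong(\Q/\Z[\frac1p])\oplus(\Q/\Z)^{r-1}\oplus\Z/p^{n-1}.$$
\end{example}

\section{Realization of the invariants, examples}
We prove Theorem \ref{converse} by constructing the divisible part and the
finite part separately. Let $k$ be finite, and let $\X$ and $\Y$ be smooth
projective $W(k)$-schemes with geometrically connected fibers and with
sections. Then
\begin{equation}\label{product}
\Pic(\X_n\times\Y_n)=\Pic(\X_n)\oplus\Pic(\Y_n)\oplus\DC(\X_n,\Y_n),
\end{equation}
where $\DC$ is the group of line bundles which are trivial along both
sections. The same holds over $W(k)$, and these decompositions are compatible
with restriction.

\begin{proposition}\label{abelian}
Let $r\ge s\ge1$. For every sufficiently large finite field $k$ of
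characteristic $p$, there is a projective abelian scheme over $W(k)$ with
invariants $r$ and $s$.
\end{proposition}

\begin{proof}
Choose a totally real field $L^+=\Q(\theta)$ of degree $r$ in which $p$
splits completely, where $\theta$ is an algebraic integer prime to $p$. Let
$q=|k|$ be so large that all conjugates of $\theta$ have absolute value less
than $2\sqrt q$. A root $\pi$ of $x^2-\theta x+q$ is an ordinary Weil number,
and $p$ splits completely in the CM field $L=\Q(\pi)\supset L^+$. By
Honda-Tate theory \cite{Ta} there is an ordinary abelian variety $A_0/k$ of
dimension $r$ with $\End(A_0)\otimes\Q=L$. After an isogeny,
$\End(A_0)=\O_L$.

Let $T$ and $T'$ be the $p$-adic Tate modules of $A_0(\bar k)$ and
$A_0^t(\bar k)$. They are direct sums of free $\Z_p$-modules $T_v$ and $T'_v$
of rank one, indexed by the primes $v|p$ of $L^+$. An endomorphism $\phi$
acts on $T_v$ through an embedding $\iota_v:L\to\Q_p$ above $v$. Its dual
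$\phi^t$ acts on $T_v'$ by $\iota_v(\bar\phi)$, because the Rosati involution
is complex conjugation.

By Serre-Tate theory \cite[Thm.\ 2.1]{Ka} and Galois descent, formal lifts
$\cA$ of $A_0$ to $W(k)$ correspond to Galois equivariant bilinear forms
$$\langle\ ,\ \rangle:T\times T'\to1+pW(\bar k).$$
An endomorphism $\phi$ lifts to $\cA_n$ if and only if
$\langle\phi x,y\rangle\equiv\langle x,\phi^ty\rangle$ modulo $p^n$ for all
$x,y$. A symmetric homomorphism $\lambda:A_0\to A_0^t$ lifts to $\cA$ if and
only if $\langle x,\lambda y\rangle=\langle y,\lambda x\rangle$ for all
$x,y$.

Fix a set $\Sigma$ of $s$ primes $v|p$. We let the form be trivial on
$T_v\times T'_{v'}$ unless $v=v'\in\Sigma$. For $v\in\Sigma$, the Frobenius
$\sigma$ of $k$ acts on $T_v\otimes T_v'$ by a unit $c_v\in\Z_p^\times$.
Choose $0\ne x_v\in p^2W(\bar k)$ with $\sigma x_v=c_vx_v$, and send a
generator of $T_v\otimes T_v'$ to $q_v=\exp(x_v)$, an element of infinite
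order.

Every symmetric $\lambda$ is $\O_{L^+}$-linear, so it maps $T_v$ to $T_v'$
and therefore lifts. Pulling back the Poincar\'e bundle, we see that twice
the N\'eron-Severi class of any line bundle on $A_0$ lifts. Hence $\cA$ is a
projective abelian scheme, and its group $N$ is finite because $A_0^t(k)$ is
finite. The same applies to $\cA^t$.

We take $\X=\cA\times\cA^t$. Since $\DC(\cA_n,\cA_n^t)=\End(\cA_n)$, it
follows from \eqref{product} and Corollary \ref{limit} that the invariants of
$\X$ are the rank of $\O_L/\End(\cA)$ and the $\Z_p$-rank of
$\lim_n\O_L/\End(\cA_n)$. Now $\End(\cA_n)$ is the kernel modulo $p^n$ of
$$\delta:\O_L\to\prod_{v\in\Sigma}(1+pW(\bar k)),\qquad
\phi\mapsto\big(q_v^{\iota_v(\phi-\bar\phi)}\big)_v.$$
As $\Sigma$ is not empty, $\End(\cA)=\ker\delta=\O_{L^+}$, so the first rank
is $r$. As $p$ splits completely in $L$, the closure of the image of $\delta$
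is $\prod_{v\in\Sigma}q_v^{\Z_p}\cong\Z_p^s$, so the second rank is $s$.
\end{proof}

\begin{proposition}\label{godeaux}
Let $P$ be a finite abelian $p$-group. There is a finite field $k_0$ such
that, for every finite extension $k$ of $k_0$, there is a smooth projective
$W(k)$-scheme $\Y$ with geometrically connected fibers and a section, for
which $\Pic(\Y)\to\Pic(\Y_{\bar k})\cong\Z$ is surjective and $B(\Y)$ is a
finite group containing $P$.
\end{proposition}

\begin{proof}
We use the construction of Godeaux and Serre \cite[\S20]{Se},
\cite[\S4.2]{Ra}. Over some $W(k_0)$ it gives a linear representation of $P$
and, in the associated projective space, a smooth $P$-stable complete
intersection of relative dimension $3$ on which $P$ acts freely. We enlarge
$k_0$ so that there is a section, let $\cZ$ be the base change to $W(k)$, and
put $\Y=\cZ/P$.

By the Grothendieck-Lefschetz theorem, $\Pic(\cZ)$ and $\Pic(\cZ_{\bar k})$
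are generated by $\O(1)$, and this line bundle descends to $\Y$. Since
$\Hom(P,\bar k^\times)=0$, its descent generates $\Pic(\Y_{\bar k})$. Thus
$N=0$, and $B(\Y)$ is finite by Theorem \ref{main}. In the Hochschild-Serre
sequence
$$\Pic(\Y)\to\Pic(\cZ)^P\to H^2(P,W(k)^\times)\to\Br(\Y)$$
the first map is surjective, so the last one is injective. Its image lies in
$B(\Y)$ because $H^2(P,k^\times)=0$. Finally, $\Z_p$ is a direct summand of
$W(k)^\times$, and $H^2(P,\Z_p)\cong\Hom(P,\Q_p/\Z_p)\cong P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Choose $k$ such that both propositions apply, with $r=s+t$. Let $\X'$ be the
abelian scheme of Proposition \ref{abelian}, or the zero abelian scheme if
$r=0$, and let $\Y$ be as in Proposition \ref{godeaux}. The Picard variety of
$\Y_s$ is trivial, so $\DC(\X_s',\Y_s)=0$. By \eqref{product} and Corollary
\ref{limit}, the scheme $\X''=\X'\times\Y$ again has invariants $r$ and $s$.
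The zero section of $\X'$ makes $B(\Y)$ a direct summand of $B(\X'')$. Hence
$$\textstyle B(\X'')\cong(\Q/\Z[\frac1p])^s\oplus(\Q/\Z)^t\oplus P''$$
for a finite abelian group $P''$ containing $P$. By duality for finite
abelian groups, $P$ is also isomorphic to a quotient $P''/P_0$.

It remains to kill $P_0$. As $\X''$ is projective, every
$\alpha\in B(\X'')$ is the class of a Severi-Brauer scheme
$\mathcal S\to\X''$, by a theorem of Gabber \cite{dJG}. For a Severi-Brauer
scheme with class $\alpha$ over a connected base, pull-back on Brauer groups
is surjective with kernel generated by $\alpha$ \cite[II, Thm.\ 2]{Ga}. Thus
$\Br(\mathcal S)=\Br(\X'')/\langle\alpha\rangle$, whereas
$\Br(\mathcal S_s)=\Br(\X_s'')$ because $\alpha$ vanishes on the special
fiber. It follows that $B(\mathcal S)=B(\X'')/\langle\alpha\rangle$. The
scheme $\mathcal S$ is smooth and projective over $W(k)$ with geometrically
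connected fibers. Applying this successively to generators of $P_0$, we
obtain $\X$.
\end{proof}

\begin{example}\label{infinite}
Let $\Y$ be the scheme of Proposition \ref{godeaux} for the group $\Z/p^n$,
and let $\X=\Y_s\otimes_kk[[T]]$. Then $\X$ is smooth and projective, and
$r=0$. The same Hochschild-Serre sequence shows that $B(\X)$ contains
$$H^2(\Z/p^n,k[[T]]^\times)=(1+Tk[[T]])/p^n,$$
an infinite group of exponent $p^n$. So over the integers of a local field of
characteristic $p$, the group $P$ in Theorem \ref{main} need not be finite.
\end{example}

\end{document}
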